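\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\begin{document}

\title[A short proof of optimal decay rates]
{A Short Proof of the Optimal Decay Rates for Conservation Laws with
Diffusion of Regularity-gain and Regularity-loss Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study small solutions of scalar conservation laws on $\R^n$ whose
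dissipation has a symbol comparable to $|\xi|^2(1+|\xi|^2)^{-s}$,
$s\in\R$. Duan, Ruan and Zhu established global existence, optimal
time-decay rates and convergence to the heat diffusion wave, using
different methods for $s\leq 1$ and for the regularity-loss range
$s>1$. We derive their three theorems from the basic energy inequality
and one elementary lemma, a version of Schonbek's Fourier splitting
that cuts at both low and high frequencies. The decay proof is the
same for every $s$ and every $n$. It needs no decay estimate for the
linear semigroup, no hierarchy of time-weighted energies and no $L^1$
bound on the solution. For $s>1$ it also requires fewer derivatives of
the initial data.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}
The subject of this paper is the Cauchy problem
\begin{equation}\label{CP}
\left\{\begin{array}{l}
\pa_t u+\na\cdot f(u)=\De P_su,\quad x\in \R^n,\ t>0,\\[2mm]
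u|_{t=0}=u_0,
\end{array}\right.
\end{equation}
for a real-valued function $u$ in dimension $n\geq1$. The flux
$f:\R\to\R^n$ is smooth and normalized by $f(0)=f'(0)=0$. For
$s\in\R$, $P_s$ is the Fourier multiplier with symbol $m(\xi)^{-s}$,
where $m$ is continuous and positive. Since $u$ is real, this symbol
is understood to be even. Two conditions on $m$ will appear:
\begin{itemize}
\item[$(\CM_1)$] $m_0(1+|\xi|^2)\leq m(\xi)\leq m_1(1+|\xi|^2)$ on
$\R^n$, for some $m_0,m_1>0$;
\item[$(\CM_2)$] $|m(\xi)-m(0)|\leq m_2|\xi|^\si$ near $\xi=0$, for
some $m_2,\si>0$.
\end{itemize}
Condition $(\CM_1)$ is assumed throughout.

Our purpose is to give a short proof of the three main theorems of
Duan, Ruan and Zhu \cite{DRZ} on \eqref{CP}. Let $N\geq[n/2]+2$ be an
integer, and put
\begin{gather*}
\theta=\max\{s-1,0\},\qquad d=\max\{1,2-2s\},\\
E_0=\|u_0\|_{H^N}+\|u_0\|_{L^1},\qquad
E_1=\|u_0\|_{H^N}+\|(1+|x|)u_0\|_{L^1}.
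\end{gather*}
We write $\|\cdot\|$ for the $L^2$ norm. A \emph{global solution} is a
solution in the class
\begin{equation}\label{class}
C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-d})\cap
C^1((0,\infty);H^{N-1}).
\end{equation}
For $s\geq 1/2$ this is just
$C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1})$.

\begin{theorem}[case of $s\leq1$]\label{thm.small}
Let $n\geq1$, $s\leq1$ and $N\geq[n/2]+2$. There are $\eps_0,\eps_1>0$
with the following properties. If $\|u_0\|_{H^N}\leq\eps_0$, then
\eqref{CP} has a unique global solution, and
\begin{equation}\label{bound}
\|u(t)\|_{H^N}^2+\int_0^t\|\na\lag\na\rag^{N-s}u(\tau)\|^2d\tau
\leq C\|u_0\|_{H^N}^2,\qquad t\geq0.
\end{equation}
If in addition $E_0\leq\eps_1$, then for $0\leq k\leq N$,
\begin{equation}\label{decay}
\|\na^ku(t)\|\leq CE_0(1+t)^{-\frac n4-\frac k2},\qquad t\geq0.
\end{equation}
\end{theorem}

When $s>1$ the damping rate tends to zero at high frequencies, and
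decay has to be paid for with derivatives of the data.

\begin{theorem}[case of $s>1$]\label{thm.large}
Let $n\geq1$ and $s>1$. Let $K$ be the largest integer such that
\begin{equation}\label{def.K}
K+(s-1)\Big(\frac n2+K\Big)<N,
\end{equation}
and assume that $K\geq[n/2]+2$. There is $\eps_1>0$ such that, if
$E_0\leq\eps_1$, then \eqref{CP} has a unique global solution, and
\eqref{decay} holds for $0\leq k\leq K$.
\end{theorem}

The third theorem concerns the heat diffusion wave
\begin{equation*}
u^*(x,t)=\frac{M}{(4\pi\mu(1+t))^{n/2}}\,
e^{-\frac{|x|^2}{4\mu(1+t)}},\qquad
M=\int_{\R^n}u_0\,dx,\quad \mu=m(0)^{-s}.
\end{equation*}

\begin{theorem}[time-asymptotic behavior]\label{thm.asy}
Let $n\geq2$ and $s\in\R$, assume $(\CM_2)$, and put
$\nu=\min\{1,\si\}$. Let $u$ be the solution of Theorem
\ref{thm.small} or \ref{thm.large}, with $E_0\leq\eps_1$ and
$E_1<\infty$. For every integer $k\geq0$ such that
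\begin{equation}\label{range}
k+\theta\Big(\frac n2+k+\nu\Big)\leq N,
\end{equation}
and thus for all $0\leq k\leq N$ when $s\leq1$, one has
\begin{equation}\label{asy}
\|\na^k(u-u^*)(t)\|\leq
CE_1\rho(t)(1+t)^{-\frac n4-\frac k2-\frac\nu2},\qquad t\geq0.
\end{equation}
Here $\rho(t)=\ln(2+t)$ if $n=2$, and $\rho(t)=1$ if $n\geq3$.
\end{theorem}

\begin{remark}\label{rem.range}
These theorems cover all the parameters allowed in
\cite[Theorems 1.1--1.3]{DRZ}. For $s>1$ that paper assumes
$N\geq N_0$, and proves \eqref{decay} for $k\leq N_1$ and \eqref{asy}
for $k\leq N_2$. The definitions of these three integers, through the
quantities called $\ell_2$ and $\ell_4$ there, imply
$N_1\geq[n/2]+2$ and
\begin{align*}
N_1+1+(s-1)\Big(\frac n2+N_1\Big)&\leq N,\\
N_2+1+(s-1)\Big(\frac{n+1}2+N_2+1\Big)&\leq N.
\end{align*}
Hence $K\geq N_1$, and every $k\leq N_2$ satisfies \eqref{range}. For
$n=1$ and $s=2$, for instance, Theorem \ref{thm.large} needs $N\geq5$,
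while $N_0=8$. Also, \cite[Theorem 1.3]{DRZ} is stated for $M=0$. We
allow any $M$, and Remark \ref{rem.zero} gives a better estimate when
$M=0$.
\end{remark}

\begin{remark}\label{rem.t0}
Two assertions of \cite{DRZ} cannot hold at $t=0$ and have been
corrected above. First, $u\in C^1([0,\infty);H^{N-1})$ is asserted
there for all $s\leq 1$. By the equation at $t=0$, this forces
$u_0\in H^{N+1-2s}$, so it is false for general $u_0\in H^N$ when
$s<1/2$. The class \eqref{class} retains the assertion for all $t>0$.
Second, the logarithm is written there as $\ln(1+t)$, which would
force $u_0=u^*(0)$. It is comparable to $\ln(2+t)$ away from $t=0$.
\end{remark}

\subsection{Applications and related literature}
For $s=0$, \eqref{CP} is the viscous conservation law, and for $s=-1$
its linear part is of Cahn--Hilliard type. The case $s=1$ includes
Hamer's model of a radiating gas \cite{Ham} and Rosenau's regularized
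Chapman--Enskog expansion \cite{Ro}. Decay for this case in all
dimensions was studied in \cite{DFZ,LK}. Hyperbolic-elliptic systems
with an elliptic part of higher order lead to $s\geq2$. They were
treated for $n=1$ by Hosono and Kawashima \cite{HK} and by Kubo and
Kawashima \cite{KK}, by a time-weighted energy method.

The only earlier treatment we know of \eqref{CP} for all $n$, $s$ and
$m$ is \cite{DRZ}, and it consists of three separate arguments. For
$s\leq1$ it combines weighted energy estimates, a Nash-type inequality
and the bound $\|u(t)\|_{L^1}\leq\|u_0\|_{L^1}$ (see Remark
\ref{rem.L1}). For $s>1$ it extends the method of \cite{HK,KK}: an
induction over time-weighted energies is coupled with Duhamel's
formula and $L^p$-$L^q$ estimates of the semigroup, and five
functionals are controlled together. The diffusion wave is then
reached through two intermediate linear flows, again separately in the
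two ranges of $s$. Later work on related scalar equations
\cite{JLF,LWW} uses Green's functions and frequency decompositions to
handle large data when a smoothing operator also acts on the flux. For
the Euler--Maxwell system, which is of regularity-loss type,
\cite{XMK,XK} lower the regularity needed for decay by refining the
linear estimates.

Our proof is built from known ideas. Splitting frequency space at
$|\xi|\sim t^{-1/2}$ is due to Schonbek \cite{Sch80,Sch85}. The
pointwise bound \eqref{check.low} and the application of the splitting
to the difference from a heat flow follow Schonbek and Wiegner
\cite{Sch85,Wie}; for higher derivatives see \cite{SW}. Compensating a
degenerate dissipation by a stronger norm is familiar from the kinetic
theory of soft potentials, as in Strain and Guo \cite{SG06,SG08}. The
closest precedent in method is the work of Tan, Wang and Wang
\cite{TWW} on the three-dimensional Euler--Maxwell system. Building on
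\cite{GW,SG06}, they interpolate between the dissipation, a norm of
negative order and a norm of high order. Finally, allowing the highest
norm to grow like a small power of $t$ is a standard device for
dispersive equations; see for example \cite{HN}.

What we add is the observation that these ideas combine into one
statement, Lemma \ref{lem.split}, which replaces all three arguments
of \cite{DRZ}. The lemma treats each order of differentiation by
itself, so no induction is needed. It tolerates slow growth of
$\|u\|_{H^N}$, so the critical dimension $n=1$, where the bound on
$\|\na u\|_{L^\infty}$ is not integrable in time, needs no extra care.
We apply it once to $u$ and once to $u-u^*$.

\subsection{Notations and arrangement of the paper}
The letters $C$ and $\la$ stand for positive constants. In Sections
\ref{sec.split}--\ref{sec.asy} they do not depend on time or on the
small initial data. We write $[r]$ for the integer part of $r$,
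$\lag\cdot,\cdot\rag$ for the $L^2$ inner product,
$\hat v(\xi)=\int e^{-ix\cdot\xi}v\,dx$, and
$\lag\xi\rag=(1+|\xi|^2)^{1/2}$ for the symbol of $\lag\na\rag$. The
tensor of all derivatives $\pa_{i_1}\cdots\pa_{i_k}v$ is $\na^kv$, so
that
\[
\|\na^kv\|^2=(2\pi)^{-n}\int|\xi|^{2k}|\hat v|^2d\xi,
\]
and we take $\|v\|_{H^N}^2=\sum_{k=0}^N\|\na^kv\|^2$. The operator
$A=-\De P_s$ has symbol $a(\xi)=|\xi|^2m(\xi)^{-s}$. By $(\CM_1)$,
$a(\xi)$ is comparable to $|\xi|^2\lag\xi\rag^{-2s}$.

Section \ref{sec.split} contains the splitting lemma. Theorems
\ref{thm.small} and \ref{thm.large} are proved in Section
\ref{sec.non}, and Theorem \ref{thm.asy} in Section \ref{sec.asy}. The
appendix proves the three classical facts that we use: a commutator
estimate, a linear energy identity and local existence.

\section{Decay property by frequency splitting}\label{sec.split}

In this section the only property of $A$ that matters is
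\begin{equation}\label{symbol}
a(\xi)\geq\la\min\{|\xi|^2,|\xi|^{-2\theta}\},
\end{equation}
which follows from $(\CM_1)$ for every $s\in\R$. It shows that at time
$t$ the damping rate exceeds a large multiple of $1/(1+t)$, except at
very low and very high frequencies. Hypotheses \eqref{H.low} and
\eqref{H.high} below control these two exceptional regions.

\begin{lemma}\label{lem.split}
Let $k\geq0$ be an integer, let $r,\eta\geq0$, put
$\ga=\frac n4+\frac{k+r}2$, and assume
\begin{equation}\label{H.N}
k+2\theta(\ga+\eta)\leq N.
\end{equation}
Let $v\in C([0,T];H^N)$, with $\|\na^kv\|^2$ absolutely continuous.
Suppose that for some constant $B\geq0$, almost everywhere,
\begin{align}
\frac12\frac{d}{dt}\|\na^kv\|^2+\|A^{1/2}\na^kv\|^2
&\leq B(1+t)^{-\ga-1}\|\na^kv\|,\label{H.en}\\
|\hat v(\xi,t)|&\leq B(1+t)^{-\frac r2}\big(1+|\xi|\sqrt{1+t}\,\big),
\label{H.low}\\
\|v(t)\|_{H^N}&\leq B(1+t)^\eta.\label{H.high}
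\end{align}
Then $\|\na^kv(t)\|\leq CB(1+t)^{-\ga}$ on $[0,T]$, where $C$ does not
depend on $v$, $B$ or $T$.
\end{lemma}

\begin{proof}
Write $\tau=1+t$, $y=\|\na^kv\|^2$ and $L=(\ga+1)/\la$, with $\la$ as
in \eqref{symbol}. If $a(\xi)<(\ga+1)/\tau$, then \eqref{symbol} gives
$\tau|\xi|^2<L$ or $L|\xi|^{2\theta}>\tau$. Hence, for all $\xi\neq0$,
\begin{equation*}
1\leq\frac{\tau a(\xi)}{\ga+1}+\mathbf 1_{\{\tau|\xi|^2\leq L\}}
+\Big(\frac{L|\xi|^{2\theta}}{\tau}\Big)^{2(\ga+\eta)}.
\end{equation*}
Multiply by $(2\pi)^{-n}|\xi|^{2k}|\hat v|^2$ and integrate in $\xi$.
By \eqref{H.low}, the second term on the right contributes at most
$CB^2\tau^{-r-k-n/2}=CB^2\tau^{-2\ga}$. By \eqref{H.N} and
\eqref{H.high}, the third contributes at most
$C\tau^{-2(\ga+\eta)}\|v\|_{H^N}^2\leq CB^2\tau^{-2\ga}$. Therefore
\[
\|A^{1/2}\na^kv\|^2\geq\frac{\ga+1}{\tau}\,y-CB^2\tau^{-2\ga-1}.
\]
We insert this in \eqref{H.en} and use
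$2B\tau^{-\ga-1}\sqrt y\leq y/\tau+B^2\tau^{-2\ga-1}$ to get
\[
y'+\frac{2\ga+1}{\tau}\,y\leq CB^2\tau^{-2\ga-1},
\qquad\text{that is,}\qquad(\tau^{2\ga+1}y)'\leq CB^2.
\]
Since $y(0)\leq B^2$ by \eqref{H.high}, it follows that
$\tau^{2\ga+1}y\leq CB^2\tau$.
\end{proof}

\section{Nonlinear Cauchy problem}\label{sec.non}

By Lemma \ref{lem.local}, \eqref{CP} has a unique solution $u$ on a
maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_{H^N}$ is
unbounded as $t\to T^*$. If $T^*=\infty$, then $u$ belongs to
\eqref{class}. So only a priori estimates remain to be proved.

\subsection{A priori energy estimates}
We start from the usual energy inequality, as in \cite{DFZ,DRZ}.

\begin{lemma}\label{lem.energy}
For $0\leq k\leq N$, the function $\|\na^ku\|^2$ is locally absolutely
continuous and
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|\na^ku\|^2+\|A^{1/2}\na^ku\|^2
\leq C\|\na u\|_{L^\infty}\|\na^ku\|^2.
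\end{equation}
For $k=0$ the right side can be replaced by zero. The constant depends
on $u$ only through an upper bound for $\|u\|_{L^\infty}$.
\end{lemma}

\begin{proof}
For $|\al|=k$, the commutator estimate (Lemma \ref{lem.comm}) reads
\begin{equation}\label{comm}
\pa^\al\na\cdot f(u)=f'(u)\cdot\na\pa^\al u+R_\al,\qquad
\|R_\al\|\leq C\|\na u\|_{L^\infty}\|\na^ku\|,
\end{equation}
with $R_0=0$. A solution of $\pa_tz+b\cdot\na z+Az=g$ satisfies
\begin{equation}\label{identity}
\frac12\frac{d}{dt}\|z\|^2+\|A^{1/2}z\|^2
=\Big\lag g+\frac12(\na\cdot b)z,\,z\Big\rag
\end{equation}
by an integration by parts, justified in Lemma \ref{lem.id}. Take
$z=\pa^\al u$, $b=f'(u)$, $g=-R_\al$, and sum over the derivatives of
order $k$. This gives \eqref{energy}. For $k=0$ the right side of
\eqref{identity} is $\frac12\int u^2f''(u)\cdot\na u\,dx$, which
vanishes because the integrand is a divergence.
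\end{proof}

\subsection{Existence for $s\leq1$ and data in $H^N$}\

\begin{proof}[Proof of the first part of Theorem \ref{thm.small}]
By $(\CM_1)$ and $s\leq1$,
\[
\sum_{k=1}^N|\xi|^{2k}\leq|\xi|^2\lag\xi\rag^{2(N-s)}
\leq C\sum_{k=0}^Na(\xi)|\xi|^{2k}.
\]
Sum \eqref{energy} over $0\leq k\leq N$ and use
$H^N\subset W^{1,\infty}$. As long as $\|u\|_{H^N}\leq1$, we obtain
\[
\frac12\frac{d}{dt}\|u\|_{H^N}^2
+\big(\la-C\|u\|_{H^N}\big)\|\na\lag\na\rag^{N-s}u\|^2\leq0.
\]
If $\eps_0<1$ and $C\eps_0\leq\la/2$, then by continuity
$\|u\|_{H^N}$ is nonincreasing. Hence $T^*=\infty$, and integration in
time gives \eqref{bound}.
\end{proof}

\subsection{Existence and time-decay rate for all $s\in\R$}\

\begin{proof}[Proof of Theorem \ref{thm.large} and of the rest of
Theorem \ref{thm.small}]
If $s\leq1$, put $K=N$. In both theorems $K>\frac n2+1$, and we can
fix $\eta>0$ such that
\[
K+\theta\Big(\frac n2+K+2\eta\Big)\leq N.
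\]
This uses \eqref{def.K} if $s>1$, and $\theta=0$ if $s\leq1$. Thus
\eqref{H.N} holds with $r=0$ for every $k\leq K$. For $T<T^*$ set
\[
X=X(T)=\max_{0\leq k\leq K}\ \sup_{0\leq t\leq T}
(1+t)^{\frac n4+\frac k2}\|\na^ku(t)\|.
\]
Suppose that $X\leq1$, and let $0\leq t\leq T$. The function
$x\mapsto(1+t)^{n/2}u(\sqrt{1+t}\,x,t)$ has $H^K$ norm at most $CX$.
So the embedding $H^K\subset W^{1,\infty}$ gives
\begin{equation}\label{sup}
\|u(t)\|_{L^\infty}\leq CX(1+t)^{-\frac n2},\qquad
\|\na u(t)\|_{L^\infty}\leq CX(1+t)^{-\frac{n+1}2}.
\end{equation}
In particular $\|\na u(t)\|_{L^\infty}\leq CX/(1+t)$.

We check the three hypotheses of Lemma \ref{lem.split} for $v=u$,
$r=0$ and $k\leq K$. First, by \eqref{energy},
\begin{equation}\label{check.en}
\frac12\frac{d}{dt}\|\na^ku\|^2+\|A^{1/2}\na^ku\|^2
\leq CX^2(1+t)^{-\frac n4-\frac k2-1}\|\na^ku\|.
\end{equation}
Second, $\pa_t\hat u+a\hat u=-i\xi\cdot\widehat{f(u)}$, where $a\geq0$
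and $|\widehat{f(u)}|\leq\|f(u)\|_{L^1}\leq C\|u\|^2$. Hence
\begin{equation}\label{check.low}
|\hat u(\xi,t)|\leq\|u_0\|_{L^1}+C|\xi|\int_0^t\|u(\tau)\|^2d\tau
\leq E_0+CX^2|\xi|\sqrt{1+t}.
\end{equation}
Third, summing \eqref{energy} over all orders up to $N$, dropping the
dissipation and applying Gronwall's inequality, we find a constant
$C_0$ such that
\begin{equation}\label{check.high}
\|u(t)\|_{H^N}\leq
E_0\exp\Big(C\int_0^t\|\na u(\tau)\|_{L^\infty}d\tau\Big)
\leq E_0(1+t)^{C_0X}.
\end{equation}
If $C_0X\leq\eta$, then \eqref{check.en}--\eqref{check.high} are the
hypotheses of Lemma \ref{lem.split} with $B=C(E_0+X^2)$. The lemma
yields
\[
X\leq C_1(E_0+X^2),
\]
with a constant $C_1\geq1$ independent of $T$.

Let $\de=\min\{\eta/C_0,1/(2C_1)\}$ and $E_0\leq\eps_1:=\de/(4C_1)$.
We have shown that $X(T)\leq\de$ implies $X(T)\leq2C_1E_0\leq\de/2$.
Since $X$ is continuous and $X(0)\leq E_0$, the bound
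$X(T)\leq2C_1E_0$ holds for all $T<T^*$. Then $T^*=\infty$ by
\eqref{check.high}, and the bound on $X$ is \eqref{decay}.
\end{proof}

\begin{remark}\label{rem.L1}
Estimate \eqref{check.low} takes the place of the bound
$\|u(t)\|_{L^1}\leq\|u_0\|_{L^1}$ used in \cite{DRZ} for $s\leq1$.
That bound holds for the radiating gas model, but it does not follow
from $(\CM_1)$. Take $n=1$, $f=0$, $s=-1$ and $m=1+\xi^2$. The kernel
of $e^{-tA}$ has integral $1$ and fourth moment $12t^2-24t$. For
$0<t<2$ it therefore changes sign, and its $L^1$ norm exceeds $1$. A
side remark in \cite{DRZ}, on the case $k=0$ with $\|u_0\|_{L^1}$
large, relies on the same bound. It is not part of the theorems, and
we do not address it.
\end{remark}

\section{Large-time asymptotic behavior}\label{sec.asy}

We now apply Lemma \ref{lem.split} directly to $w=u-u^*$.

\begin{proof}[Proof of Theorem \ref{thm.asy}]
Take $r=\nu$ and $\eta=0$, so that $\ga=\frac n4+\frac{k+\nu}2$ and
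\eqref{H.N} is \eqref{range}. Condition \eqref{range} also implies
$k\leq K$. We may therefore use \eqref{decay} at order $k$, and
\eqref{sup} with $X\leq CE_0$. Note that $|M|\leq E_0\leq1$,
$E_0\leq E_1$, and
\begin{equation}\label{wave}
\widehat{u^*}=Me^{-\mu|\xi|^2(1+t)},\qquad
\|\na^ju^*(t)\|\leq C_jE_0(1+t)^{-\frac n4-\frac j2}\quad(j\geq0).
\end{equation}
The equation for $w$ is
\begin{equation}\label{eq.w}
\pa_tw+Aw=h-\na\cdot f(u),\qquad
\hat h=\big(\mu|\xi|^2-a(\xi)\big)\widehat{u^*}.
\end{equation}
We have
$|\mu|\xi|^2-a(\xi)|\leq C|\xi|^{2+\nu}\lag\xi\rag^{2|s|}$, by
$(\CM_2)$ near the origin and by $(\CM_1)$ elsewhere. The Gaussian
absorbs the factor $\lag\xi\rag^{2|s|}$, and so
\begin{equation}\label{est.h}
|\hat h|\leq CE_0|\xi|^{2+\nu}e^{-\mu|\xi|^2(1+t)/2},\qquad
\|\na^kh\|\leq CE_0(1+t)^{-\ga-1}.
\end{equation}
Fix $T>0$. We verify \eqref{H.en}--\eqref{H.high} on $[0,T]$ with
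$B=CE_1\rho(T)$.

By \eqref{comm} and \eqref{eq.w}, for $|\al|=k$ the identity
\eqref{identity} applies to $z=\pa^\al w$ with $b=f'(u)$ and
$g=\pa^\al h-R_\al-f'(u)\cdot\na\pa^\al u^*$. Thus the left side of
\eqref{H.en} is at most
\[
C\Big(\|\na^kh\|+\|\na u\|_{L^\infty}\big(\|\na^ku\|+\|\na^ku^*\|\big)
+\|u\|_{L^\infty}\|\na^{k+1}u^*\|\Big)\|\na^kw\|.
\]
By \eqref{decay}, \eqref{sup} and \eqref{wave}, the products inside
the bracket are at most
$CE_0^2(1+t)^{-\frac n4-\frac k2-\frac{n+1}2}$. Since $n\geq2$, we
have $\frac{n+1}2\geq1+\frac\nu2$. Together with \eqref{est.h}, this
gives \eqref{H.en}.

Next,
\[
|\hat w(\xi,0)|\leq|\hat u_0(\xi)-\hat u_0(0)|
+|M|\big(1-e^{-\mu|\xi|^2}\big)\leq CE_1|\xi|.
\]
Integrating the Fourier transform of \eqref{eq.w} as in
\eqref{check.low}, and using \eqref{est.h} and \eqref{decay}, we get
\[
|\hat w(\xi,t)|\leq CE_1|\xi|+\int_0^t|\hat h|\,d\tau
+C|\xi|\int_0^t\|u\|^2d\tau
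\leq CE_1\rho(T)\big(|\xi|+|\xi|^\nu\big).
\]
This gives \eqref{H.low}, because $0<\nu\leq1$ implies
\[
|\xi|+|\xi|^\nu\leq2(1+t)^{-\nu/2}\big(1+|\xi|\sqrt{1+t}\,\big).
\]

Finally, for $n\geq2$ the bound \eqref{sup} on $\|\na u\|_{L^\infty}$
is integrable in time. The first inequality in \eqref{check.high} and
\eqref{wave} then show that $\|w\|_{H^N}\leq CE_0$, which gives
\eqref{H.high}.

Lemma \ref{lem.split} now yields
$\|\na^kw(T)\|\leq CE_1\rho(T)(1+T)^{-\ga}$. Since $T$ is arbitrary,
\eqref{asy} follows.
\end{proof}

\begin{remark}\label{rem.zero}
If $M=0$, then $u^*=h=0$. The proof does not use $(\CM_2)$ in this
case, and it works with $\nu=1$. For $n=2$, \eqref{decay} and
\eqref{asy} with $k=0$ then give $\int_0^\infty\|u\|^2dt\leq CE_1$, so
the proof can be repeated with $\rho=1$. Hence, for $n\geq2$ and
$M=0$,
\[
\|\na^ku(t)\|\leq CE_1(1+t)^{-\frac n4-\frac{k+1}2}
\qquad\text{whenever}\quad k+\theta\Big(\frac n2+k+1\Big)\leq N.
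\]
\end{remark}

\section{Appendix}\label{sec.app}

The three lemmas below are classical in substance (compare
\cite[Chapter 2]{Maj}) and do not involve large times. We include
proofs so that the paper is self-contained. Besides basic properties
of Sobolev spaces, we quote two results. The first is the
Gagliardo--Nirenberg inequality \cite{Nir}: for $k\geq 1$,
$0\leq j\leq k$ and $v\in H^k\cap L^\infty$,
\begin{equation}\label{GN}
\|\na^jv\|_{L^{2k/j}}\leq C\|v\|_{L^\infty}^{1-j/k}\|\na^kv\|^{j/k}.
\end{equation}
The second is Friedrichs' lemma \cite{Fri}: if $S_\eps$ is a standard
mollifier, $b\in W^{1,\infty}$ and $z\in L^2$, then
$\|[b\cdot\na,S_\eps]z\|$ is at most $C\|\na b\|_{L^\infty}\|z\|$ and
tends to zero as $\eps\to0$.

\begin{lemma}\label{lem.comm}
Let $u\in H^N$ and $|\al|=k\leq N$. Then \eqref{comm} holds with a
constant depending only on $n$, $k$, $f$ and an upper bound for
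$\|u\|_{L^\infty}$.
\end{lemma}

\begin{proof}
By mollification we may assume that $u$ is smooth. By the chain rule,
$R_\al$ is a sum of products $\pa^{\be_1}u\cdots\pa^{\be_l}u$ with
coefficients that are smooth functions of $u$, where $l\geq2$,
$j_i:=|\be_i|\geq1$ and $\sum j_i=k+1$. The claim is clear for
$k\leq1$, so let $k\geq2$. For $1\leq j\leq k$ and
$\frac{j-1}{k-1}\leq c\leq\frac jk$,
\[
\|\na^ju\|_{L^{2/c}}\leq C\|u\|_{L^\infty}^{(k-1)c-(j-1)}
\|\na u\|_{L^\infty}^{j-kc}\|\na^ku\|^c.
\]
Indeed, the two endpoints are \eqref{GN} for $\na u$ and for $u$, and
H\"older's inequality gives the values of $c$ in between. Since
$\sum\frac{j_i-1}{k-1}\leq1\leq\sum\frac{j_i}k$, we can choose such
exponents $c_i$ with $\sum c_i=1$. Another application of H\"older's
inequality gives
\[
\|\pa^{\be_1}u\cdots\pa^{\be_l}u\|\leq
C\|u\|_{L^\infty}^{l-2}\|\na u\|_{L^\infty}\|\na^ku\|.\qedhere
\]
\end{proof}

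\begin{lemma}\label{lem.id}
Let $b\in L^\infty(0,T;W^{1,\infty})$ and $z,g\in L^\infty(0,T;L^2)$
satisfy $\pa_tz+b\cdot\na z+Az=g$. Then $z\in C([0,T];L^2)$, the
function $\|z\|^2$ is absolutely continuous, and \eqref{identity}
holds almost everywhere.
\end{lemma}

\begin{proof}
By the equation, $z$ is Lipschitz in time with values in $H^{-d}$. In
particular $z(0)$ is defined and lies in $L^2$. The function
$z_\eps=S_\eps z$ solves the same equation with right side
$g_\eps=S_\eps g+[b\cdot\na,S_\eps]z$, and $g_\eps\to g$ in
$L^2(0,T;L^2)$ by Friedrichs' lemma. Integration by parts gives
\eqref{identity}, with the corresponding right sides, for $z_\eps$ and
for $z_\eps-z_{\eps'}$. The identity for the difference shows that
$z_\eps$ is Cauchy in $C([0,T];L^2)$ and that $A^{1/2}z_\eps$ is
Cauchy in $L^2(0,T;L^2)$. Now let $\eps\to0$ in the time-integrated
identity for $z_\eps$.
\end{proof}

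\begin{lemma}\label{lem.local}
Let $N\geq[n/2]+2$ and $u_0\in H^N$. There is $T\in(0,1]$, depending
on $u_0$ only through an upper bound for $\|u_0\|_{H^N}$, such that
\eqref{CP} has a solution in
\[
C([0,T];H^N)\cap C^1([0,T];H^{N-d})\cap C^1((0,T];H^{N-1}).
\]
On any finite time interval there is at most one solution bounded in
$H^N$.
\end{lemma}

\begin{proof}
Let $J_R$ be the projection onto the frequencies $|\xi|\leq R$. The
problem
\[
\pa_tu_R+J_R\na\cdot f(u_R)+Au_R=0,\qquad u_R(0)=J_Ru_0,
\]
is an ordinary differential equation in $J_RL^2$ with locally
Lipschitz right side. The projection disappears when the
differentiated equation is paired with $\pa^\al u_R$. So $u_R$
satisfies \eqref{energy} for every $k\geq0$, uniformly in $R$. Summing
over $k\leq N$, we find $T$ as stated such that $u_R$ exists on
$[0,T]$ and is bounded there in $H^N$, uniformly in $R$. The constants
below may depend on this bound.

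The function $u_R$ solves the equation in \eqref{CP} up to the error
$e_R=(1-J_R)\na\cdot f(u_R)$, and $\|e_R\|\leq C/R$ because $N\geq2$.
For $z=u_R-u_{R'}$, use \eqref{identity} with $b=f'(u_R)$ and
\[
g=\big(f'(u_{R'})-f'(u_R)\big)\cdot\na u_{R'}+e_R-e_{R'}.
\]
Since $\|g\|\leq C(\|z\|+1/R+1/R')$, Gronwall's inequality shows that
$u_R$ converges in $C([0,T];L^2)$. The limit $u$ is a solution bounded
in $H^N$. The same computation without the errors proves uniqueness.
Lemmas \ref{lem.comm} and \ref{lem.id}, applied to $\pa^\al u$ for
$|\al|\leq N$, give $u\in C([0,T];H^N)$. The equation then gives
$u\in C^1([0,T];H^{N-d})$. This finishes the proof when $s\geq1/2$.

Let $s<1/2$ and fix any $k\geq0$. For $0<t\leq T$ we have
$a(\xi)\geq(k+1)/t$ outside a ball $|\xi|\leq C/t$. With
$y=\|\na^ku_R\|^2$ it follows that
\[
\|A^{1/2}\na^ku_R\|^2\geq\frac{k+1}{t}\big(y-Ct^{-2k}\big),
\]
and \eqref{energy} gives $(t^{2k+2}y)'\leq C(t^{2k+2}y+t)$. Hence
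$t^{2k+2}y\leq C$ uniformly in $R$. So $u$ is locally bounded on
$(0,T]$ in every $H^k$, and by interpolation it is continuous there in
every $H^k$. The equation now gives $u\in C^1((0,T];H^{N-1})$.
\end{proof}

\end{document}
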